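\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rv}{{\bf r}}
\newcommand{\qv}{{\bf q}}
\newcommand{\nv}{{\bf n}}
\newcommand{\ev}{{\bf e}}
\newcommand{\Ec}{\mathbf{E}^c}
\newcommand{\Er}{\mathbf{E}^{\rv}}
\newcommand{\Vc}{\mathbf{V}^c}
\newcommand{\Dne}{\Delta_{\mathrm{ne}}}
\newcommand{\gext}{\gamma_{\mathrm{ext}}}
\newcommand{\Cop}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Non-ergodic stress fluctuations of elastically coupled microcells
with long-range quenched disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shear-stress variance $v_c$ of a periodic harmonic solid of volume
$V$ and its standard deviation $\Dne$ between configurations $c$. The stiffness
is set by a quenched Gaussian field with correlations decaying as $1/r^\alpha$.
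The microcell stresses are not assumed to be uncorrelated. For any dimension
$d\ge2$ and any finite stiffness contrast we derive the linear and the quadratic
term of $v_c$ in this field and control the remainder. The quadratic kernel
depends on the direction of the wavevector and is given explicitly by the
effective moduli. If the linear term vanishes and this kernel does not, $\Dne$
scales as $V^{-1/2}$ for $\alpha>d/2$, as $(\ln V/V)^{1/2}$ for $\alpha=d/2$ and
as $V^{-\alpha/d}$ for $\alpha<d/2$. In the last two regimes we obtain the exact
amplitudes, and in the last one an explicit non-Gaussian limit distribution.
\end{abstract}

\section{Introduction}
\label{sec_intro}

A stochastic process $x(\tau)$ is usually known through time series of finite
duration $\Delta\tau$. In a strictly non-ergodic system each independently
prepared configuration $c$ stays in its own meta-basin. The empirical variance of
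a time series then tends for $\Delta\tau\to\infty$ to a $c$-dependent value
$v_c$. The standard deviation $\Dne$ of the $v_c$ is the ``non-ergodicity
parameter'' \cite{George1}. Its decay with the volume $V=L^d$ defines an
exponent, $\Dne\sim V^{-\gext}$.

George {\em et al.} \cite{George2} computed $\Dne(V)$ from the postulate that the
stresses of different microcells $\rv$ are uncorrelated, with variances $g_\rv^2$
set by a quenched Gaussian field of mean $\mu_1$ and covariance
$C(\rv)\sim1/r^\alpha$. With $\Er$ the volume average this gives
\begin{equation}
\Dne^2=4\mu_1^2\,\Er C(\rv)+2\,\Er C(\rv)^2 .
\label{eq_old}
\end{equation}
For $\mu_1=0$ it follows that $\gext=\min(\alpha/d,1/2)$, with a logarithm at
$\alpha=d/2$, as in the classical theory of local functions of Gaussian fields
\cite{DM,BM}. In a solid, however, elasticity couples the stresses of distant
cells, and $v_c$ is a nonlinear and nonlocal functional of $g_\rv$. One can still
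write $\Dne^2$ as the volume average of a correlation function \cite{WSB}, but
this function is not known a priori once the cells interact.

The coupled problem belongs to stochastic homogenization. For independent cells,
effective conductances have a variance of order $1/V$ and are asymptotically
Gaussian \cite{GO,CLT}. For Gaussian disorder with any $\alpha>0$, Duerinckx,
Fischer and Gloria \cite{DFG} found the Gaussian scaling limit of the
fluctuations in an infinite medium. For $\alpha\le d$ their limit corresponds to
the first term of Eq.~(\ref{eq_old}). In the ``degenerate'' case where this term
vanishes, their results for $\alpha<d$ reduce to upper bounds. To our knowledge
this case has been solved only for $d=1$ \cite{GuBal,LNZH}, where the equation
can be integrated. A closely related result concerns the number of level-set
clusters of the Gaussian free field \cite{MM}. This functional is nearly local,
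and the coefficient of its second term is the second derivative of its mean.

Our goal is to obtain both terms of Eq.~(\ref{eq_old}) for an elastic solid,
without the postulate and without expanding in the disorder. It turns out that
the second coefficient is not a number but a function of direction.

Section~\ref{sec_macro} defines the model. The main relations are stated and
derived in Sec.~\ref{sec_V} and evaluated for power-law correlations in
Sec.~\ref{sec_models}. Section~\ref{sec_data} comments on glass data and
Sec.~\ref{sec_conc} concludes. The estimates on the elastic equation are proved
in Appendices~\ref{app_stat} to \ref{app_bias}.

\section{Macroscopic properties}
\label{sec_macro}

\subsection{Notations}

The periodic box consists of $V=L^d$ unit cubes, $d\ge2$. We write $\int_\rv$ for
the integral over cell $\rv$, and $\Ec$ and $\Vc$ for the mean and variance over
configurations. Thus $v=\Ec v_c$ and $\Dne^2=\Vc v_c$. For matrices
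$F\cdot F'=\sum_{ij}F_{ij}F'_{ij}$. The letter $K$ denotes positive constants
independent of $L$.

The quenched field $g_\rv=\mu_1+y_\rv$ is constant in each cell. Here $y_\rv$ is
centered, Gaussian and translation invariant, with covariance $C_L(\rv)$. We
assume that for some $\alpha>0$ and some $C_\infty$ with $C_\infty(0)>0$
\begin{equation}
|C_\infty(\rv)|\le K(1+|\rv|)^{-\alpha},\qquad
|C_L(\rv)-C_\infty(\rv)|\le KL^{-\alpha}
\label{eq_C}
\end{equation}
for all large $L$ and all $\rv$ in the principal box $(-L/2,L/2]^d$.

The plane waves $\chi_\qv(\rv)=\exp(i\qv\cdot\rv)$, with $\qv\in(-\pi,\pi]^d$
commensurate with the box, are orthonormal for $(z,z')=\Er z^*_\rv z'_\rv$. We
set $y_\qv=(\chi_\qv,y)$, $\bar y=\Er y_\rv$ and
$C_\qv=\Ec|y_\qv|^2=(\chi_\qv,C_L)$, and
\begin{equation}
\Sigma_1=\Er C_L,\quad
\Sigma_2=\Er C_L^2=\sum_\qv C_\qv^2,\quad
\Sigma_\nabla=\sum_{i=1}^d\Er[C_L(\rv+\ev_i)-C_L(\rv)]^2 .
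\end{equation}

\subsection{Elastically coupled microcells}
\label{sec_elastic}

Cell $\rv$ has a stiffness tensor $k(g_\rv)$ with the usual index symmetries and
\begin{equation}
\lambda|F|^2\le F\cdot k(g)F\le|F|^2/\lambda\quad\mbox{for symmetric }F.
\label{eq_ell}
\end{equation}
The constant $\lambda>0$ may be arbitrarily small. For a matrix field $f$ let
$Gf=\nabla u$, where $u$ is the periodic solution of
$\nabla\cdot(k\nabla u-f)=0$. The operator $G$ is self-adjoint and obeys the
energy estimate $\Er|Gf|^2\le K\Er|f|^2$.

Within a basin the periodic displacement field samples the Gibbs distribution of
the energy $\frac12\int\nabla u\cdot k\nabla u$ at unit temperature. Its gradient
is thus a Gaussian field with covariance operator $G$. With
$e=(\ev_1\otimes\ev_2+\ev_2\otimes\ev_1)/2$ the shear stress of a cell is
\begin{equation}
\sigma_\rv=\int_\rv e\cdot k\nabla u+s(g_\rv)\,\nu_\rv ,
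\end{equation}
where the $\nu_\rv$ are independent thermal noises of unit variance. The basin
variance of $x=\sqrt V\,\Er\sigma_\rv$ is $v_c=\Er s^2+\Er(ke\cdot Gke)$, i.e.
\begin{equation}
v_c=\Er w(g_\rv)-\mu_c,\qquad
\mu_c=\min_u\Er(e+\nabla u)\cdot k(e+\nabla u),
\label{eq_vc}
\end{equation}
with $w=s^2+e\cdot ke$. For $s=0$ this is the stress-fluctuation formula for the
shear modulus $\mu_c$ \cite{Lutsko}. The minimizing field $e+\nabla u$ is
$\eps=e-Gke$.

We assume that $k$ and $s^2$ are three times continuously differentiable and that
$k'$, $k''$, $k'''$, $w''$ and $w'''$ are bounded. The model of
Ref.~\cite{George2} is the special case with constant $k$ and $s^2=g^2$.

\subsection{Effective medium}
\label{sec_eff}

For $L\to\infty$ the mean $v$ has a limit $\bar v(\mu_1)$, and the effective
stiffness is $\bar k(\mu_1)F=\lim\Ec\Er k(F-GkF)$. Both limits exist and are
twice differentiable in $\mu_1$ (Appendix~\ref{app_kernel}). Let
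$D_{il}(\qv)=\sum_{jm}\bar k_{ijlm}q_jq_m$ be the acoustic tensor and
$P=\bar k'(\mu_1)e$. We define
\begin{equation}
a=\bar v'(\mu_1),\qquad
b(\qv)=\bar v''(\mu_1)+2\,(P\qv)\cdot D(\qv)^{-1}(P\qv)
\label{eq_ab}
\end{equation}
and $b(0)=\bar v''(\mu_1)$.\footnote{We also set $b=\bar v''$ if a component of
$\qv$ equals $\pi$, so that $b$ is even modulo $2\pi$. These modes play no role.}
For $\qv\ne0$ the kernel $b$ depends only on the direction of $\qv$. Its second
term is the elastic interaction between regions whose effective stiffness has
been shifted by a slow modulation of $g_\rv$. The finite-volume version of $a$ is
$a_L=\partial v/\partial\mu_1$.

\section{System size effects}
\label{sec_V}

\subsection{Main relations}

\begin{theorem}
\label{thm}
Under the assumptions of Sec.~\ref{sec_macro} the following holds for large $L$.

(i) For every $\beta<\min(\alpha,d/2)$
\begin{gather}
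0\le\Dne^2-a_L^2\Sigma_1\le K\Sigma_2,
\label{eq_bound}\\
|a_L-a|\le K_\beta L^{-\beta}.
\label{eq_bias}
\end{gather}

(ii) If $\Sigma_\nabla/\Sigma_2\to0$, then
\begin{equation}
v_c=v+a_L\bar y+\frac12\sum_\qv b(\qv)\left(|y_\qv|^2-C_\qv\right)+{\cal R}
\label{eq_path}
\end{equation}
with $\Ec{\cal R}^2=o(\Sigma_2)$, and
\begin{equation}
\Dne^2=a_L^2\Sigma_1+\frac12\sum_\qv b(\qv)^2C_\qv^2+o(\Sigma_2).
\label{eq_main}
\end{equation}

(iii) If $\Dne>0$, the total variation distance of $v_c$ from a Gaussian variable
of equal mean and variance obeys
\begin{equation}
d_{\rm TV}\le K\Big(\sum_\qv C_\qv^4\Big)^{1/4}\,
\frac{\Dne+\Sigma_2^{1/2}}{\Dne^2}.
\label{eq_TV}
\end{equation}
\end{theorem}

The condition in (ii) holds for power laws with $\alpha\le d/2$
(Sec.~\ref{sec_deg}). For constant $k$ and $s^2=g^2$ one has $a_L=2\mu_1$, $b=2$
and ${\cal R}=0$, which gives back Eq.~(\ref{eq_old}).

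\subsection{Response to the quenched field}

A change $z_\rv$ of $g_\rv$ changes $\eps$ to first order by $-G(zk'\eps)$. Since
$\eps$ is a minimizer, the gradient $\psi$ and the Hessian $H$ of $v_c$ for the
scalar product $(\cdot,\cdot)$ are
\begin{align}
\psi_\rv&=w'(g_\rv)-\int_\rv\eps\cdot k'\eps,
\label{eq_psi}\\
(Hz)_\rv&=z_\rv\Big[w''(g_\rv)-\int_\rv\eps\cdot k''\eps\Big]
+2\int_\rv k'\eps\cdot G(zk'\eps).
\label{eq_H}
\end{align}
By translation invariance $\Ec\psi_\rv=a_L$, and $\Ec H$ has eigenvectors
$\chi_\qv$. We call its eigenvalues $b_L(\qv)$. Let $B$ and $\Cop$ be the
operators with the same eigenvectors and eigenvalues $b(\qv)$ and $C_\qv$, and
let
\begin{equation}
m_{\qv\qv'}=m_{\qv'\qv}=\Ec\,|(\chi_{\qv'},(H-B)\chi_\qv)|^2 .
\end{equation}

We need two properties of $H$. First, with $\|z\|_p^p=\Ec\Er|z_\rv|^p$,
\begin{equation}
\|Hz\|_p\le K\|z\|_{p'}\quad\mbox{for }2\le p<p'<\infty
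\label{eq_H1}
\end{equation}
and any random $z$ (Appendix~\ref{app_moment}). In particular
$\sum_{\qv'}m_{\qv\qv'}=\|(H-B)\chi_\qv\|_2^2\le K$. Second, for every choice of
$\delta=\delta(L)\to0$,
\begin{equation}
\kappa_L\equiv\max_{|\qv|\le\delta}\ \sum_{|\qv'|\le\delta}m_{\qv\qv'}\to0
\label{eq_H2}
\end{equation}
(Appendix~\ref{app_kernel}). Equation~(\ref{eq_bias}) is proved in
Appendix~\ref{app_bias}.

\subsection{Variance}

Write $y=\Cop^{1/2}\zeta$, where $\zeta$ is a standard Gaussian vector for
$(\cdot,\cdot)$. As a function of $\zeta$, $v_c$ has the gradient
$\partial v_c=\Cop^{1/2}\psi$ and the Hessian
$\partial^2v_c=\Cop^{1/2}H\Cop^{1/2}$. Any smooth $W(\zeta)$ with
square-integrable derivatives satisfies
\begin{equation}
\tfrac12\tr(\Ec\partial^2W)^2\le\Vc W-|\Ec\partial W|^2
\le\tfrac12\Ec\tr(\partial^2W)^2
\label{eq_chaos}
\end{equation}
(cf.\ Ref.~\cite{HP}). Indeed, let $W_j$ be the Hermite component of degree $j$.
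The three expressions are $\Ec W_2^2$, $\sum_{j\ge2}\Ec W_j^2$ and
$\sum_{j\ge2}\binom j2\Ec W_j^2$.

Hermitian matrices obey $|\tr(\Cop H)^j|\le\tr(\Cop^jH^j)$ for $j=2$ and $4$
\cite{Bhatia}. Hence
\begin{equation}
\tr(\partial^2v_c)^j\le\sum_\qv C_\qv^j\,\Er|H^{j/2}\chi_\qv|^2,\qquad j=2,4.
\label{eq_trace}
\end{equation}
Since $|\Ec\partial v_c|^2=a_L^2\Sigma_1$, Eqs.~(\ref{eq_H1}), (\ref{eq_chaos})
and (\ref{eq_trace}) give
\begin{equation}
\frac12\sum_\qv b_L(\qv)^2C_\qv^2\le\Dne^2-a_L^2\Sigma_1\le K\Sigma_2,
\label{eq_twosided}
\end{equation}
which contains Eq.~(\ref{eq_bound}).

The remainder ${\cal R}$ defined by Eq.~(\ref{eq_path}) has zero mean, zero mean
gradient and the Hessian $\Cop^{1/2}(H-B)\Cop^{1/2}$. By Eq.~(\ref{eq_chaos})
\begin{equation}
\Ec{\cal R}^2\le\frac12\sum_{\qv\qv'}C_\qv C_{\qv'}m_{\qv\qv'}.
\label{eq_R}
\end{equation}
Choose $\delta=(\Sigma_\nabla/\Sigma_2)^{1/4}$. Parseval's identity gives
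$\sum_\qv|\qv|^2C_\qv^2\le K\Sigma_\nabla$, so that
$\sum_{|\qv|>\delta}C_\qv^2\le K\delta^2\Sigma_2$. We now apply the
Cauchy-Schwarz inequality with weights $m_{\qv\qv'}$. The terms of
Eq.~(\ref{eq_R}) with $|\qv|,|\qv'|\le\delta$ add up to at most
$\kappa_L\Sigma_2$. The other terms add up to at most
$K(\Sigma_2\sum_{|\qv|>\delta}C_\qv^2)^{1/2}\le K\delta\Sigma_2$. Thus
$\Ec{\cal R}^2=o(\Sigma_2)$.

The quadratic form in Eq.~(\ref{eq_path}) has the variance
$\frac12\sum_\qv b^2C_\qv^2\le K\Sigma_2$. Like ${\cal R}$, it is uncorrelated
with $\bar y$. This proves Eq.~(\ref{eq_main}).

\subsection{Gaussianity}

Chatterjee's second-order Poincar\'e inequality \cite{Chatterjee} states that
\begin{equation}
d_{\rm TV}\le2\sqrt5\,(\Ec|\partial v_c|^4)^{1/4}\,
(\Ec\|\partial^2v_c\|_{\rm op}^4)^{1/4}/\Dne^2 .
\end{equation}
The last expectation is at most $K\sum_\qv C_\qv^4$, by Eq.~(\ref{eq_trace}) with
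$j=4$ and two applications of Eq.~(\ref{eq_H1}). For the first one let
$X=\partial v_c-\Ec\partial v_c$. The Gaussian Poincar\'e inequality, applied to
the components of $X$ and to $|X|^2$, gives
$\Ec|X|^4\le K\Ec[\tr(\partial^2v_c)^2]^2$. This is at most $K\Sigma_2^2$ by
Eq.~(\ref{eq_trace}), Minkowski's inequality and $\|H\chi_\qv\|_4\le K$. Since
$|\Ec\partial v_c|\le\Dne$, Eq.~(\ref{eq_TV}) follows.

\section{Simple models}
\label{sec_models}

\subsection{Model variants}

Models A to D of Ref.~\cite{George2} set $C_L=C_\infty$ in the principal box.
They obey Eq.~(\ref{eq_C}) whenever this defines a covariance. A periodic version
of their model C, $C_\infty=A(\xi^2+|\rv|^2)^{-\alpha/2}$, which always does so
is
\begin{equation}
C_L(\rv)=\frac{A}{\Gamma(\alpha/2)}\int_{1/L^2}^\infty\dd t\ t^{\alpha/2-1}
\sum_{\nv\in\mathbb Z^d}\exp\left[-t(\xi^2+|\rv+L\nv|^2)\right].
\label{eq_mix}
\end{equation}
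It is a positive mixture of periodized Gaussians. The terms $\nv\ne0$ and the
omitted range $t<1/L^2$ both contribute $O(L^{-\alpha})$.

From now on let $C_\infty(\rv)\simeq A|\rv|^{-\alpha}$ at large distances, with
$A>0$. For $\alpha<d$ we also assume that $L^\alpha C_L(L\rho)$ converges almost
everywhere on the unit torus to a function ${\cal C}(\rho)$, as it does for both
versions of model C. We denote its Fourier coefficients by ${\cal C}_\nv\ge0$. By
Eq.~(\ref{eq_C}) the convergence is dominated by $K|\rho|^{-\alpha}$, and
${\cal C}=A|\rho|^{-\alpha}+O(1)$.

\subsection{$\Dne$ for $a\ne0$}

Let $\Omega_d$ be the area of the unit sphere. Equation~(\ref{eq_bound}) gives
$\Dne^2=O(1/V)$ for $\alpha>d$, $\Dne^2\simeq a^2A\Omega_d\ln L/V$ for
$\alpha=d$, and $L^\alpha\Dne^2\to a^2{\cal C}_0$ for $\alpha<d$. In the last two
cases the Gaussian variable $a\bar y$ dominates (for $\alpha<d$ if
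${\cal C}_0>0$). These are the periodic counterparts of the results of
Ref.~\cite{DFG}.

\subsection{$\Dne$ for $a=0$}
\label{sec_deg}

\begin{theorem}
\label{thm2}
Let $a=0$ and let $b$ not vanish identically on the unit sphere. For
$\alpha>d/2$ let the spectral measure of $C_\infty$ have full support. Then
\begin{align}
&1/K\le V\Dne^2\le K &&\mbox{for }\alpha>d/2,
\label{eq_short}\\
&\Dne^2\simeq\frac{A^2\ln L}{2V}\int_{|\nv|=1}b(\nv)^2\,\dd\nv
&&\mbox{for }\alpha=d/2,
\label{eq_marg}\\
&L^{2\alpha}\Dne^2\to\frac12\sum_{\nv\in\mathbb Z^d}b(\nv)^2{\cal C}_\nv^2>0
&&\mbox{for }\alpha<d/2.
\label{eq_long}
\end{align}
For $\alpha\ge d/2$, $(v_c-v)/\Dne$ is asymptotically Gaussian. For $\alpha<d/2$
\begin{equation}
L^\alpha(v_c-v)\to\frac12\sum_{\nv\in\mathbb Z^d}
b(\nv)\,{\cal C}_\nv\left(|\zeta_\nv|^2-1\right)
\label{eq_law}
\end{equation}
in distribution, and this limit is not Gaussian. Here $\zeta_0$ is a real and the
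other $\zeta_\nv=\zeta_{-\nv}^*$ are complex standard Gaussian variables,
otherwise independent.
\end{theorem}

We first note that the linear term is negligible. Since
$\Sigma_1\le\Sigma_2^{1/2}$ and $\Sigma_2^{1/2}\ge L^{-\min(\alpha,d/2)}/K$,
Eq.~(\ref{eq_bias}) gives $a_L^2\Sigma_1=o(\Sigma_2)$.

For $\alpha<d/2$ the function $L^\alpha C_L(L\rho)$ converges to ${\cal C}$ in
mean square. Translations are continuous in this norm, so that
$\Sigma_\nabla/\Sigma_2\to0$. Moreover the coefficients
$L^\alpha C_{2\pi\nv/L}$ converge to ${\cal C}_\nv$ in $\ell^2$.
Equations~(\ref{eq_path}) and (\ref{eq_main}) thus give the limits in
Eqs.~(\ref{eq_law}) and (\ref{eq_long}).

To see that these limits do not vanish, write $b=\Pi/\det D$ with a homogeneous
polynomial $\Pi\ne0$ of degree $2d$. If all $b(\nv){\cal C}_\nv$ were zero, then
$\Pi(\nabla){\cal C}=0$ as a distribution. Letting $t\to0$ in
$t^\alpha{\cal C}(t\rho)$ would give $\Pi(\nabla)|\rho|^{-\alpha}=0$. In Fourier
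space this reads $\Pi(\qv)|\qv|^{\alpha-d}=0$, a contradiction. The fourth
cumulant $3\sum_\nv[b(\nv){\cal C}_\nv]^4$ of Eq.~(\ref{eq_law}) is therefore
positive.

For $\alpha=d/2$ we have $C_L=A|\rv|^{-d/2}+o(|\rv|^{-d/2})+O(L^{-d/2})$. Hence
$\Sigma_2\simeq A^2\Omega_d\ln L/V$ and $\Sigma_\nabla=o(\Sigma_2)$. Two
covariances with the same $A$ have a mean squared difference $o(\Sigma_2)$. We
may thus evaluate the sum in Eq.~(\ref{eq_main}), keeping $b$ fixed, with
Eq.~(\ref{eq_mix}) and $\xi=1$. Poisson summation gives
\begin{equation}
VC_\qv=\frac{A\pi^{d/2}}{\Gamma(d/4)}\int_{1/L^2}^\infty\dd t\ t^{-d/4-1}
\exp\left(-t-|\qv|^2/4t\right)+O(1).
\end{equation}
This is bounded by $K\min(L,1/|\qv|)^{d/2}$, and it is asymptotic to
$A(2\pi/|\qv|)^{d/2}$ for $1/L\ll|\qv|\ll1$. In this range the sum over $\qv$ is
a Riemann sum, which yields Eq.~(\ref{eq_marg}).

For $\alpha>d/2$ we have $\Sigma_2\le K/V$, which gives the upper bound. For the
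lower bound note that $|b_L(\qv)-b(\qv)|^2\le m_{\qv\qv}$. Since
Eq.~(\ref{eq_H2}) holds for every $\delta(L)\to0$, there is a fixed open set $Q$
near the origin on which $|b_L|\ge1/K$ for large $L$.
Equation~(\ref{eq_twosided}) and the Cauchy-Schwarz inequality give
$V\Dne^2\ge(\sum_{\qv\in Q}C_\qv)^2/K$. The measures with weights $C_\qv$
converge weakly to the spectral measure of $C_\infty$, so this sum stays away
from zero. This argument does not use the form of the tail. It covers models A,
B and C, whose spectral densities are positive.

Finally, for $\alpha\ge d/2$ we have shown $\Dne^2\ge\Sigma_2/K$, while
$\max_\qv C_\qv\le\Er|C_L|=o(\Sigma_2^{1/2})$. Equation~(\ref{eq_TV}) gives
$d_{\rm TV}^4\le K\max_\qv C_\qv^2/\Sigma_2\to0$. This completes the proof.

\subsection{Two-phase solid}
\label{sec_example}

If $k$ and $s^2$ are even functions and $\mu_1=0$, then $a=0$, $P=0$ and
$b=\bar v''$. For $\bar v''\ne0$ the exponents of Ref.~\cite{George2} thus
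survive the elastic coupling.

The degenerate case also occurs without this symmetry. Take $s=0$ and
$k(g)=\theta(g)k_0$, where $k_0$ is isotropic and $\theta'>0$, with $\theta$
running between any two positive values. Let $C_\infty$ have cubic symmetry. This
is a smoothed two-phase solid whose composition is set by $\mu_1$. Since $G$
annihilates constants, $0\le v_c\le K\Er|k-k(\pm\infty)|^2$. Hence $\bar v$
vanishes for $\mu_1\to\pm\infty$ and has a maximum, at which $a=0$.

By cubic symmetry $\bar ke=2\bar\mu e$ and $P=2\bar\mu'e$, where $\bar\mu$ is the
effective shear modulus. In the notation of Appendix~\ref{app_kernel},
$\bar\mu'=\langle\eps_\infty\cdot k'\eps_\infty\rangle>0$. The vector $P\nv$ is
transverse for $\nv=\ev_1$ and longitudinal for $\nv=\ev_1+\ev_2$. In both cases
it is an eigenvector of $D(\nv)$, and
\begin{equation}
b(\ev_1)=\bar v''+\frac{2(\bar\mu')^2}{\bar\mu},\qquad
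b(\ev_1+\ev_2)=\bar v''+
\frac{2(\bar\mu')^2}{\bar\mu+(\bar k_{1111}+\bar k_{1122})/2}.
\label{eq_example}
\end{equation}
The two values differ, because $\bar k$ is positive definite on symmetric
matrices. The condition on $b$ in Theorem~\ref{thm2} therefore holds at every
contrast. Uncoupled cells, on the other hand, always have a constant $b$.

The postulate may even miss the order of magnitude. With
$s^2=s_0+s_1\sin g+s_2\cos g$ and $s_0$ large, one can tune $s_1$ and $s_2$ so
that $\bar v'=\bar v''=0$ at a given $\mu_1$. For $\alpha<d/2$ an uncoupled model
with this property has $\Dne=o(L^{-\alpha})$ by Theorem~\ref{thm}. The two-phase
solid still has $\Dne\propto L^{-\alpha}$, due to the elastic term in $b$ alone.

\section{Relation to shear-stress data}
\label{sec_data}

An apparent exponent $\gext\approx0.4$ was reported for a two-dimensional glass
and fitted with $\alpha=d$ and $\mu_1\ne0$ \cite{George2}. For every
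$\alpha>d/2$, Eq.~(\ref{eq_bound}) reads
\begin{equation}
V\Dne^2=a_L^2\sum_\rv C_L(\rv)+O(1).
\end{equation}
The logarithm behind this fit is thus stable against elastic coupling. As in the
infinite medium \cite{DFG}, it needs a tail with non-zero angular average. The
form $\cos(4\vartheta)/r^2$ known from quenched shear stresses \cite{Lemaitre},
plus a summable correction, leaves $V\Dne^2$ bounded.

Among the cases of Sec.~\ref{sec_models}, a true exponent $0.4$ in $d=2$ means
either $a\ne0$ and $\alpha=1.6$, or $a=0$ and $\alpha=0.8$. The second case can
be told from the first, and from both logarithmic cases, by the non-Gaussian
histogram of the $v_c$. We do not attempt a new fit.

\section{Conclusion}
\label{sec_conc}

The first aim of this work was to remove the postulate of uncorrelated microcell
stresses. Equations~(\ref{eq_bound}) and (\ref{eq_main}) replace
Eq.~(\ref{eq_old}) for harmonic solids of any finite contrast, with coefficients
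given by the effective medium, Eq.~(\ref{eq_ab}).

The second aim was to solve the degenerate case for $d\ge2$. Theorem~\ref{thm2}
gives the scaling of $\Dne$ and the limit distribution for all $\alpha>0$. The
derivation starts from Eq.~(\ref{eq_vc}) and uses only the smoothness of $w$.
With $w=0$ it thus describes the sample-to-sample fluctuations of the shear
modulus itself.

Several questions remain open. In Eq.~(\ref{eq_short}) we have determined the
order but not the amplitude. If $a$ and $b$ both vanish, we have only upper
bounds. Anharmonic basins and arbitrarily soft regions, both present in real
glasses, lie outside the model.

\appendix

\section{Stationary fields}
\label{app_stat}

In the appendices we replace $k$ by $k+\lambda N/2$, with
$NF=(\tr F)\mathbf 1-F^T$. Since $\nabla\cdot N\nabla u=0$ for every $u$, this
does not change $G$, $\eps$, $v_c$, $D$ or $P$. Afterwards
$F\cdot kF\ge\lambda|F|^2/2$ holds for all matrices $F$. We fix a smooth even
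mollifier $\varphi_R=R^{-d}\varphi(\cdot/R)$ supported in the ball of radius $R$.

The following framework is standard \cite{JKO}. Consider the Gaussian field $y$
on $\mathbb Z^d$ with covariance $C_\infty$. It is ergodic since $C_\infty\to0$.
A field $X(\rv;y)$ on $\mathbb R^d$ is {\em stationary} if it is covariant under
lattice translations, and we write $\langle X\rangle=\Ec\int_0X$. We call it
{\em local} if it is also bounded and depends only on the $y_{\rv'}$ within a
fixed distance of $\rv$, with bounded continuous derivatives in these variables.
Local fields are dense for the norm $\langle|X|^2\rangle^{1/2}$. They can be
evaluated in the periodic box, where $\Ec\Er X\to\langle X\rangle$ by
Eq.~(\ref{eq_C}).

Let $\phi_i$ and $\Psi_{ijl}=-\Psi_{ilj}$ be local together with their spatial
derivatives. Let ${\cal P}$ be the closure of the fields $\nabla\phi$, and
${\cal S}$ that of the fields $(\nabla\cdot\Psi)_{ij}=\sum_l\partial_l\Psi_{ijl}$.
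Integration by parts shows that ${\cal P}$, ${\cal S}$ and the constants are
mutually orthogonal. They span all stationary matrix fields of finite norm.
Indeed, if $X$ is orthogonal to ${\cal P}$ and ${\cal S}$, then $\varphi_R*X$ is
free of divergence and curl. So $\langle|\nabla\varphi_R*X|^2\rangle=0$ for all
$R$, and $X$ is constant by ergodicity.

Let $G_\infty f$ be the unique element of ${\cal P}$ for which $kG_\infty f-f$ is
orthogonal to ${\cal P}$. The operator $G_\infty$ is self-adjoint. We set
\begin{equation}
\bar f=\langle f-kG_\infty f\rangle,\qquad
\bar kF=\langle k(F-G_\infty kF)\rangle .
\end{equation}
The tensor $\bar k$ is symmetric and obeys the same ellipticity bounds as $k$.
Its Green operator has the symbol $\bar G(\qv)F=[D(\qv)^{-1}F\qv]\otimes\qv$,
with $\bar G(0)=0$.

For fields $X_L$ in the box we write $X_L\Rightarrow X$ if for each $\eta>0$ some
local $\tilde X$ satisfies $\langle|X-\tilde X|^2\rangle\le\eta^2$ and
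$\limsup\Ec\Er|X_L-\tilde X|^2\le\eta^2$.

\begin{lemma}
\label{lem_wave}
Let $L\to\infty$, $\qv=\qv_L\to0$ and $\bar G(\qv_L)\to\bar G_*$. Let
$\chi=\exp(i\qv\cdot\rv)$ with continuous $\rv$. If $f_L\Rightarrow f$, then
\begin{equation}
\chi^*G(\chi f_L)\Rightarrow Y\equiv G_\infty f+F-G_\infty kF,
\qquad F=\bar G_*\bar f .
\label{eq_wave}
\end{equation}
\end{lemma}

{\em Proof.} We have $Y-F\in{\cal P}$ and $kY-f-(\bar kF-\bar f)\in{\cal S}$.
Approximate these two fields within $\eta$ by $\nabla\phi$ and $\nabla\cdot\Psi$.
With $F_L=\bar G(\qv)\bar f$ put
\begin{equation}
X=\chi F_L+\nabla(\chi\phi),\qquad
J=\chi(\bar kF_L-\bar f)+\nabla\cdot(\chi\Psi).
\end{equation}
By the definition of $\bar G$, $X$ is the gradient of a periodic field and $J$ is
divergence-free. Hence $X-G(\chi f_L)=G(kX-J-\chi f_L)$. Terms containing
$\nabla\chi$ vanish in the limit, so the root mean square of $kX-J-\chi f_L$ is
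eventually below $K\eta$. By the energy estimate $\chi^*G(\chi f_L)$ is
eventually within $K\eta$ of the local field $F+\nabla\phi$. \hfill$\Box$

\section{Moment bounds}
\label{app_moment}

Let $\omega\propto(1+|\rv|)^{\epsilon-d}$, with $0<\epsilon\le d$, be a
probability density on the principal box, extended periodically. It satisfies
$\omega\ge1/(KV)$, and its average over any ball centered at $\rv$ is at most
$K\omega(\rv)$. It is thus a Muckenhoupt $A_1$ weight, uniformly in $L$. We
define
\begin{equation}
\|f\|_p^p=\Ec\sum_\rv\Big(\int_\rv\omega\Big)\Big(\int_\rv|f|^2\Big)^{p/2}.
\end{equation}
The main text and Appendix~\ref{app_kernel} use the uniform weight,
$\epsilon=d$.

\begin{lemma}
\label{lem_CZ}
For $2\le p<p'<\infty$ and every random $f$ one has $\|Gf\|_p\le K\|f\|_{p'}$,
with $K$ locally uniform in $\mu_1$.
\end{lemma}

For infinite media such annealed Calder\'on-Zygmund estimates are due to
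Duerinckx and Otto \cite{DO,DFG}, building on Refs.~\cite{AD,GNO}. We give a
direct proof for the periodic ensemble. It uses only two properties of $C_L$: its
pointwise convergence to $C_\infty$, and
\begin{equation}
R^{-d}\sum_{|\rv|\le4R}|C_L(\rv)|\le KR^{-\alpha_0}\quad\mbox{for }1\le R\le L,
\qquad\alpha_0=\min(\alpha,1/2).
\label{eq_weak}
\end{equation}

{\em Norms.} Let $[f]_R(\rv)$ be the root mean square of $f$ over the ball of
radius $R$ around $\rv$, with $[f]_0=|f|$. Let
$\|f\|_{t,R}^t=\Ec\int\omega\,[f]_R^t$ for $p\le t\le p'$. Then $\|f\|_{t,1}$ is
equivalent to $\|f\|_t$, and for $R'\le R$
\begin{equation}
\|f\|_{t,R}\le K\|f\|_{t,R'},\qquad
\|f\|_{t,R'}\le(R/R')^{d/2}\|f\|_{t,R}.
\label{eq_norms}
\end{equation}
The first bound holds since $[f]_R^2$ is at most $2^d$ times the average of
$[f]_{R'}^2$ over the ball of radius $2R$. One then uses Jensen's inequality and
the $A_1$ property. Let $\nabla u=Gf$ and $U=\varphi_R*u$ with $R\ge1$. At fixed
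$L$ all norms below are finite by the energy estimate.

{\em Step 1: coarse-graining.} Let $S=\Lambda R$ with $\Lambda\ge1$. We combine
Caccioppoli's inequality
$[\nabla u]_S\le K(S^{-1}\inf_{u_0}[u-u_0]_{2S}+[f]_{2S})$ with
$[u-U]_{2S}\le KR[\nabla u]_{3S}$ and Poincar\'e's inequality for $U$. This gives
\begin{equation}
[\nabla u]_S\le K\left(\Lambda^{-1}[\nabla u]_{3S}+[\nabla U]_{2S}+[f]_{2S}\right).
\end{equation}
We take norms, use Eq.~(\ref{eq_norms}), and fix $\Lambda$ so large that the
first term is absorbed. Thus
$\|\nabla u\|_{t,R}\le K\|\nabla U\|_{t,0}+K\|f\|_{t,R}$.

Mollifying the equation for $u$ shows that $\nabla U$ is obtained by applying the
multiplier $\bar G(\qv)$ to $\varphi_R*[f-(k-\bar k)\nabla u]$. A multiplier
which is smooth for $\qv\ne0$ and homogeneous of degree zero is bounded on the
periodic space $L^t(\omega)$ for $1<t<\infty$. The bound depends on $\omega$ only
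through its $A_1$ constant \cite{CF}, and by scaling it does not depend on $L$.
Therefore, uniformly for $p\le t\le p'$,
\begin{equation}
\|\nabla u\|_{t,R}\le K\|\varphi_R*[(k-\bar k)\nabla u]\|_{t,0}+K\|f\|_{t,R}.
\label{eq_step1}
\end{equation}

{\em Step 2: homogenization error.} Fix $\eta>0$ and let $F$ run through an
orthonormal basis of matrices. Since $k(F-G_\infty kF)-\bar kF\in{\cal S}$, there
are local $\phi$, $\Psi$ and $h$ with
\begin{equation}
(k-\bar k)F=-k\nabla\phi+\nabla\cdot\Psi+h,\qquad\langle|h|^2\rangle<\eta^2,
\label{eq_h}
\end{equation}
where $|h|^2$ includes the sum over $F$. The same $\phi$, $\Psi$ and $\bar k$
serve for all nearby $\mu_1$, since $h$ changes uniformly little. This gives the
local uniformity.

We integrate Eq.~(\ref{eq_h}) against $\hat\varphi\nabla u$, where $\hat\varphi$
is a translate of $\varphi_R$. The equation for $u$ gives
$\int\nabla(\hat\varphi\phi)\cdot k\nabla u=\int\nabla(\hat\varphi\phi)\cdot f$.
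The antisymmetry of $\Psi$ gives
$\int\nabla u\cdot[\nabla\cdot(\hat\varphi\Psi)]=0$. The remaining terms contain
$h$ or $\nabla\hat\varphi$, so that
\begin{equation}
|\varphi_R*[(k-\bar k)\nabla u]|\le
\left(K[h]_R+K_\eta/R\right)[\nabla u]_R+K_\eta[f]_R .
\label{eq_step2}
\end{equation}

{\em Step 3: rare regions.} Let $R_0\le R\le L$ with $R_0$ large. Then
$\Phi=[h]_R^2(\rv)$ has a mean below $2\eta^2$. It depends only on the $y_{\rv'}$
within distance $2R$ of $\rv$, and
$|\partial\Phi/\partial y_{\rv'}|\le K_\eta R^{-d}$. By Eq.~(\ref{eq_weak}) its
Lipschitz constant $l$ as a function of $\zeta$ obeys
$l^2\le K_\eta R^{-\alpha_0}$. The Gaussian concentration inequality,
${\rm Prob}(\Phi-\Ec\Phi>\varrho)\le\exp(-\varrho^2/2l^2)$, gives
\begin{equation}
{\rm Prob}\left([h]_R(\rv)>2\eta\right)\le\exp(-R^{\alpha_0}/K_\eta).
\end{equation}

{\em Step 4: iteration.} Insert Eq.~(\ref{eq_step2}) into Eq.~(\ref{eq_step1}).
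Fix first $\eta$ small and then $R_0$ large. The term $K_\eta/R$ and the part
where $[h]_R\le2\eta$ are then absorbed on the left. On the rest we use
$[h]_R\le K_\eta$ and H\"older's inequality. For $p\le t<t'\le p'$ this yields
\begin{equation}
\|\nabla u\|_{t,R}\le K\exp\Big[-\frac{R^{\alpha_0}}K
\Big(\frac1t-\frac1{t'}\Big)\Big]\|\nabla u\|_{t',2R}+K\|f\|_{p'} .
\end{equation}
Take $R_n=2^nR_0$, $1/t_n=1/p'+(1/p-1/p')/(n+1)$ and
$I_n=\|\nabla u\|_{t_n,R_n}$. The ratio $2^{n\alpha_0}/[(n+1)(n+2)]$ stays away
from zero. Enlarging $R_0$ once more, we get $I_n\le I_{n+1}/2+K\|f\|_{p'}$
whenever $R_n\le L$.

For $R_n>L$ the energy estimate gives $[\nabla u]_{R_n}^2\le K\Er|f|^2$. With
$\omega\ge1/(KV)$ this implies $I_n\le K\|f\|_{p'}$. Summing the geometric series
we find $I_0\le K\|f\|_{p'}$, and Eq.~(\ref{eq_norms}) ends the proof.
\hfill$\Box$

The lemma gives $\|\eps\|_p\le K$ for all $p<\infty$. Equation~(\ref{eq_H1}) then
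follows from Eq.~(\ref{eq_H}) and H\"older's inequality, for each of the weights
$\omega$. Since $\partial G/\partial\mu_1=-Gk'G$, the first three
$\mu_1$-derivatives of $\eps$ are bounded in the same norms. For the same reason
$\dot H=\partial H/\partial\mu_1$ also obeys Eq.~(\ref{eq_H1}).

\section{Long-wavelength limit of the Hessian}
\label{app_kernel}

Lemma~\ref{lem_wave} with $\qv=0$ shows that the two definitions of $\bar k$
agree, that $\eps\Rightarrow\eps_\infty=e-G_\infty ke$, and that $v$ converges.
By Appendix~\ref{app_moment} the first three $\mu_1$-derivatives of $v$ and of
$\Ec\Er k(F-GkF)$ are locally bounded, uniformly in $L$. By the Arzel\`a-Ascoli
theorem the limits are twice continuously differentiable, and the first two
derivatives converge.

Let $f_L=k'\eps$, so that $f_L\Rightarrow f=k'\eps_\infty$. The $\mu_1$-derivative
of $\Ec\Er k\eps$ is $\Ec\Er(f_L-kGf_L)$. It tends to $\bar f$ by
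Lemma~\ref{lem_wave}. Hence $\bar f=P$.

To prove Eq.~(\ref{eq_H2}) let $\qv=\qv_L$ attain the maximum. It suffices to
treat subsequences along which $\bar G(\qv_L)\to\bar G_*$. Put
$Z=\chi_\qv^*H\chi_\qv$. In Eq.~(\ref{eq_H}) we may replace the cellwise constant
$\chi_\qv$ by the continuous wave $\chi$, at a cost $K|\qv|$ in $\|\cdot\|_1$.
Lemma~\ref{lem_wave} and the Cauchy-Schwarz inequality then give, for each
$\eta$, a local $\tilde Z$ with $\limsup\|Z-\tilde Z\|_1\le\eta$ and
$|\langle\tilde Z\rangle-b_*|\le\eta$, where
\begin{align}
b_*&=\langle w''-\eps_\infty\cdot k''\eps_\infty+2f\cdot Y\rangle\nonumber\\
&=\langle w''-\eps_\infty\cdot k''\eps_\infty+2f\cdot G_\infty f\rangle
+2P\cdot\bar G_*P .
\label{eq_bstar}
\end{align}
The second line uses $\langle f\cdot(F-G_\infty kF)\rangle=\bar f\cdot F$. The
same argument applies to the sequence $\qv_L=0$, for which $\bar G_*=0$ and
$\Ec\Er Z=\partial^2v/\partial\mu_1^2$. The last bracket in Eq.~(\ref{eq_bstar})
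thus equals $\bar v''$, and $b_*=\lim b(\qv_L)$.

Let $M_\ell$ be the gliding average over cubes of $\ell^d$ cells. The ergodic
theorem for $\tilde Z$ gives
$\lim_{\ell\to\infty}\limsup_L\|M_\ell(Z-b(\qv_L))\|_1=0$. Since $\|Z\|_4\le K$,
the same holds in $\|\cdot\|_2$ by interpolation. Now
$(\chi_{\qv'},(H-B)\chi_\qv)$ is the Fourier coefficient of $Z-b(\qv)$ at
$\qv'-\qv$, and $|\qv'-\qv|\le2\delta\to0$. At these wavevectors the symbol of
$M_\ell$ tends uniformly to one for fixed $\ell$. Parseval's identity gives
$\limsup\kappa_L\le\limsup\|M_\ell(Z-b(\qv_L))\|_2^2$ for every $\ell$. This
proves Eq.~(\ref{eq_H2}).

\section{Finite-size correction to $a$}
\label{app_bias}

We compare periodic ensembles by Gaussian interpolation (Price's formula), an
idea used for the bias of effective coefficients in Ref.~\cite{CJOX}. An
$L$-periodic configuration has the same $v_c$ in the box of side $2L$, since the
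minimizing strain is unique.

In this larger box consider the covariances $C_L+t\,\delta C$, with
$\delta C=C_{2L}-C_L$ and $0\le t\le1$. They have the two properties used in
Appendix~\ref{app_moment}, uniformly in $t$. Price's formula for
$\partial v_c/\partial\mu_1$ and translation invariance give
\begin{equation}
a_{2L}-a_L=\frac12\int_0^1\dd t\ \Ec_t\,(\dot H\,\delta C)_{\rv=0}.
\end{equation}

Let $0<\beta<\min(\alpha,d/2)$ and choose $p'>2$ with $p'\beta<d$. In the
principal box of side $L$ we have $|\delta C|\le KL^{-\beta}$ by
Eq.~(\ref{eq_C}). Outside it $\omega\le K/V$ and
$|\delta C|\le K[1+{\rm dist}(\rv,L\mathbb Z^d)]^{-\beta}$. Hence
$\|\delta C\|_{p'}\le KL^{-\beta}$. The cell at the origin has a weight of at
least $L^{-\epsilon}/K$, so that
\begin{equation}
|a_{2L}-a_L|\le KL^{\epsilon/2}\sup_t\|\dot H\,\delta C\|_2
\le KL^{\epsilon/2-\beta}.
\end{equation}
We sum over $L,2L,4L,\ldots$ and use $a_L\to a$ (Appendix~\ref{app_kernel}).
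Since $\epsilon$ is arbitrarily small and $\beta$ is arbitrary in its range,
Eq.~(\ref{eq_bias}) follows.

\begin{thebibliography}{99}

\bibitem{George1} G. George, L. Klochko, A.N. Semenov, J. Baschnagel,
J.P. Wittmer, {\em Fluctuations of non-ergodic stochastic processes},
arXiv:2103.07195.

\bibitem{George2} G. George, L. Klochko, A.N. Semenov, J. Baschnagel,
J.P. Wittmer, {\em Simple models for strictly non-ergodic stochastic processes of
macroscopic systems}, arXiv:2111.11115.

\bibitem{DM} R.L. Dobrushin, P. Major, Z. Wahrsch. Verw. Gebiete {\bf 50}, 27
(1979); M.S. Taqqu, ibid. {\bf 50}, 53 (1979).

\bibitem{BM} P. Breuer, P. Major, J. Multivariate Anal. {\bf 13}, 425 (1983).

\bibitem{WSB} J.P. Wittmer, A.N. Semenov, J. Baschnagel, {\em Spatial correlation
functions for non-ergodic stochastic processes of macroscopic systems},
arXiv:2208.08936.

\bibitem{GO} A. Gloria, F. Otto, Ann. Probab. {\bf 39}, 779 (2011).

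\bibitem{CLT} R. Rossignol, arXiv:1206.3856; M. Biskup, M. Salvi, T. Wolff,
arXiv:1210.2371; A. Gloria, J. Nolen, arXiv:1410.5734.

\bibitem{DFG} M. Duerinckx, J. Fischer, A. Gloria, {\em Scaling limit of the
homogenization commutator for Gaussian coefficient fields}, arXiv:1910.04088.

\bibitem{GuBal} Y. Gu, G. Bal, J. Differential Equations {\bf 253}, 1069 (2012).

\bibitem{LNZH} A. Lechiheb, I. Nourdin, G. Zheng, E. Haouala, arXiv:1607.01166.

\bibitem{MM} M. McAuley, S. Muirhead, {\em Limit theorems for the number of sign
and level-set clusters of the Gaussian free field}, arXiv:2501.14707.

\bibitem{Lutsko} J.F. Lutsko, J. Appl. Phys. {\bf 65}, 2991 (1989).

\bibitem{HP} C. Houdr\'e, V. P\'erez-Abreu, Ann. Probab. {\bf 23}, 400 (1995).

\bibitem{Bhatia} R. Bhatia, {\em Matrix Analysis} (Springer, 1997), Sec.~IX.3.

\bibitem{Chatterjee} S. Chatterjee, Probab. Theory Relat. Fields {\bf 143}, 1
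(2009), Theorem 2.2.

\bibitem{Lemaitre} A. Lema\^\i tre, Phys. Rev. Lett. {\bf 113}, 245702 (2014).

\bibitem{JKO} V.V. Jikov, S.M. Kozlov, O.A. Oleinik, {\em Homogenization of
Differential Operators and Integral Functionals} (Springer, 1994), Chap.~7.

\bibitem{DO} M. Duerinckx, F. Otto, Stoch. PDE: Anal. Comp. {\bf 8}, 625 (2020).

\bibitem{AD} S. Armstrong, J.-P. Daniel, J. Funct. Anal. {\bf 270}, 312 (2016).

\bibitem{GNO} A. Gloria, S. Neukamm, F. Otto, Milan J. Math. {\bf 88}, 99 (2020).

\bibitem{CF} R.R. Coifman, C. Fefferman, Studia Math. {\bf 51}, 241 (1974); for
the transfer to periodic functions see K.F. Andersen, P. Mohanty, Proc. Amer.
Math. Soc. {\bf 137}, 1689 (2009).

\bibitem{CJOX} N. Clozeau, M. Josien, F. Otto, Q. Xu, {\em Bias in the
representative volume element method: periodize the ensemble instead of its
realizations}, arXiv:2205.14214.

\end{thebibliography}

\end{document}
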